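\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\,{\rm d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uE}{\mathbf{u}_E}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sin}{\Sigma_{\rm in}}
\newcommand{\Sout}{\Sigma_{\rm out}}
\newcommand{\intP}{\int_{\Omega\times\R^d}}


\begin{document}

\title{On exponential convergence to equilibria of Fermi--Dirac gases under in/out--flux boundary conditions}
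\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spatially inhomogeneous Boltzmann--Fermi--Dirac equation in a bounded domain with a prescribed distribution of incoming particles. When this distribution is the equilibrium of a rigidly moving gas, we prove that the relative entropy decays exponentially, at a rate independent of the initial state. All initial states of finite energy are admitted, and the collision kernel may be that of hard spheres or of any hard or soft potential with angular cutoff.
\end{abstract}

{\bf Keywords:} Boltzmann--Fermi--Dirac equation, in/out--flux boundary conditions, large data, relative entropy, exponential decay

{\bf MSC:} 35Q20, 35B40, 82C40

\section{Introduction}

The Boltzmann--Fermi--Dirac (or Uehling--Uhlenbeck) equation
\begin{equation}\label{i1}
\begin{split}
\partial_t f+v\cdot\nabla_x f&=Q(f),\qquad Q(f)=\int_{\R^d}\int_{S^{d-1}}B\,(\Pi^+-\Pi^-)\D\sigma\D v_*,\\
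\Pi^+&=f'f'_*(1-f)(1-f_*),\qquad \Pi^-=ff_*(1-f')(1-f'_*),
\end{split}
\end{equation}
describes a dilute gas of fermions through the occupation number $f=f(t,x,v)\in[0,1]$. Here $f_*,f',f'_*$ are the values of $f(t,x,\cdot)$ at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\,\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\,\sigma .
\]
We let the gas occupy a bounded domain $\Omega\subset\R^d$, $d=2,3$, that exchanges particles with its surroundings. With $n$ the outer normal, set
\[
\Sin=\{(x,v)\in\partial\Omega\times\R^d:\ v\cdot n<0\},\qquad
\Sout=\{(x,v)\in\partial\Omega\times\R^d:\ v\cdot n>0\},
\]
and prescribe
\begin{equation}\label{i2}
f|_{\Sin}=f_b,\qquad f(0,\cdot)=f_0 .
\end{equation}
We ask whether a solution starting arbitrarily far from equilibrium relaxes to it, and how fast.

Global solutions of \eqref{i1} were constructed by Dolbeault \cite{Do} and Lions \cite{Li}; see Allemand \cite{Al} for domains with boundary. Their behavior for large times has been studied mainly in the spatially homogeneous case. There, strong convergence is due to Lu and Wennberg \cite{LW} and Liu and Lu \cite{LL}, and an algebraic rate for a small quantum parameter to Borsoni and Lods \cite{BL}. In the inhomogeneous case, decay rates are available near equilibrium, see e.g.\ Ouyang and Wu \cite{OW}. For large data with in--flow conditions, the closest work we know is that of Ben Abdallah and Dolbeault \cite{BD}. They use relative entropies for a class of kinetic equations and obtain, in some cases, convergence without a rate.

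The classical Boltzmann equation shows the same gap. For large weak solutions there are compactness results, see Desvillettes \cite{De} and Arkeryd and Nouri \cite{AN}. Exponential decay under in--flow conditions is known for small perturbations, see Guo \cite{Guo} and Deng and Duan \cite{DD}. The rates obtained far from equilibrium are conditional. Desvillettes and Villani \cite{DV} and Gualdani, Mischler and Mouhot \cite{GMM} assume smoothness uniformly in time. The recent work of Lee \cite{Lee} dispenses with smoothness, but assumes a weighted $L^\infty$ upper bound and a Gaussian lower bound on the solution. Removing such a priori assumptions is a well--known open problem. We solve it for \eqref{i1}, \eqref{i2}.

Our starting point is an idea of B\v rezina, Feireisl and Novotn\'y \cite{BFN} for the compressible Navier--Stokes system. If the boundary data are those of a \emph{rigid motion},
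\begin{equation}\label{i3}
\nabla_x\uE+\nabla_x^t\uE=0,
\end{equation}
then the relative energy of an open system is a Lyapunov function. If one can show that small dissipation forces this function to be small, its monotonicity gives convergence of all weak solutions, uniformly for bounded data. The kinetic equilibria associated to \eqref{i3} are
\begin{equation}\label{i4}
F=\frac{\Phi}{1+\Phi},\qquad
\Phi(x,v)=\exp\Big(\frac{\mu+v\cdot\uE(x)-\frac12|v|^2}{\theta}\Big),\qquad \mu\in\R,\ \theta>0,
\end{equation}
and for $f_b=F$ the Lyapunov function is the relative entropy
\begin{equation}\label{i5}
\HH(t)=\intP h(f|F)(t,\cdot)\D x\D v,\qquad
h(f|F)=f\log\frac fF+(1-f)\log\frac{1-f}{1-F}.
\end{equation}

We prove that
\[
\HH(t)\le 3e^{-\lambda t}\,\HH(0),
\]
with $\lambda>0$ independent of the solution. No smallness, regularity, lower bound, higher moment or restriction on the temperature is required. We are not aware of any earlier rate of convergence for large solutions of the inhomogeneous equation \eqref{i1}, for any kernel or boundary condition.

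In \cite{BFN} the Lyapunov function is linked to its dissipation by compactness. Here we prove a linear inequality instead. The obstacle is that the bound $f\le1$ controls neither the density nor the energy at a point, so the collision frequency is unbounded and a small amount of fast particles may carry most of $\HH$. We split $h(f|F)$ into three parts according to the size of $f$ relative to two Gaussian barriers. The lowest part is controlled by the entropy production, the middle one by the sign of the gain term, and the highest one by the conservation of momentum. Several tools are borrowed. The weight $\exp(\kappa\,x\cdot v/\jv)$ is used in \cite{DD} near equilibrium. Multipliers like $x\cdot v$ are familiar from moment lemmas \cite{Pe}. Estimating renormalized collision integrals and conservation defects by the entropy production goes back to \cite{BGL,GSR}.

Section \ref{M} contains the definitions and the main theorem. In Section \ref{S} we discuss the equilibria and split the relative entropy. The theorem is proved in Section \ref{C}, and the solutions are constructed in the Appendix.

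\section{Weak solutions, entropy inequality, main results}\label{M}

Throughout, $\Omega$ is a bounded Lipschitz domain, $\jv=(1+|v|^2)^{1/2}$, and $\D\xi=|v\cdot n|\D S_x\D v$ on $\partial\Omega\times\R^d$. The kernel $B\ge0$ is a measurable function of $|z|$ and $\sigma\cdot z/|z|$, where $z=v-v_*$. We suppose that
\begin{equation}\label{MH1}
B\ \mbox{is not a.e.\ zero},\qquad
A(z):=\int_{S^{d-1}}B\D\sigma\le\overline B\,\langle z\rangle+A_1(z),\quad 0\le A_1\in L^1(\R^d).
\end{equation}
This covers $|z|^\gamma$, $-d<\gamma\le1$, times any nontrivial integrable angular factor, and in particular hard spheres. We call $B$ \emph{integrable} if $A\in L^1(\R^d)$. The data satisfy, for all $T>0$,
\begin{equation}\label{MH2}
0\le f_0,f_b\le1,\qquad
\intP\jv^2f_0\D x\D v+\int_0^T\!\!\int_{\Sin}\jv^2f_b\D\xi\D t<\infty .
\end{equation}

We write
\[
\D m=B\D\sigma\D v_*\D v,\qquad q=\Pi^+-\Pi^-,\qquad \mathfrak s=(\Pi^+-\Pi^-)\log\frac{\Pi^+}{\Pi^-}\in[0,\infty],
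\]
with $\mathfrak s=0$ if $\Pi^+=\Pi^-$. The measure $m$ is invariant under the \emph{collision symmetries}
\[
(v,v_*,v',v'_*)\mapsto(v_*,v,v'_*,v'),\qquad (v,v_*,v',v'_*)\mapsto(v',v'_*,v,v_*).
\]
The first preserves $q$ and the second changes its sign.

\subsection{Weak solutions}

Let $\tau(x,v)=\inf\{s>0:\ x-sv\notin\Omega\}$. Put $f^{\rm in}(t,x,v)=f_0(x-tv,v)$ if $t<\tau$, and $f^{\rm in}(t,x,v)=f_b(t-\tau,x-\tau v,v)$ otherwise. A measurable function $f$ with values in $[0,1]$ is a \emph{weak solution} of \eqref{i1}, \eqref{i2} if:
\begin{itemize}
\item $q$ is integrable with respect to $\D m\D x\D t$ on $\{t<T,\ |v|<R\}$ for all $T,R$;
\item for every $t\ge0$ and a.a.\ $(x,v)$,
\begin{equation}\label{M1}
f(t,x,v)=f^{\rm in}(t,x,v)+\int_0^{\min\{t,\tau\}}Q(f)(t-s,x-sv,v)\D s .
\end{equation}
\end{itemize}
Such an $f$ is absolutely continuous along almost every characteristic segment, and its limits at the end points define the traces. The function $F$ is constant on these segments, see Section \ref{S1}. Let $\beta=\beta(f,F,v)$ be Lipschitz and piecewise $C^1$ in $f$, locally uniformly in $v$. The chain rule and Fubini's theorem give
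\begin{equation}\label{M2}
\frac{{\rm d}}{{\rm d}t}\intP\psi\beta
=\intP\big(\beta\,v\cdot\nabla_x\psi+\psi\,\partial_f\beta\,Q(f)\big)
-\int_{\Sout}\psi\beta\D\xi+\int_{\Sin}\psi\beta\D\xi
\end{equation}
for $\psi\in C^1_c(\overline\Omega\times\R^d)$. Identities of this type are understood in the form integrated in time. In particular, $t\mapsto f(t,\cdot)$ is weakly-$*$ continuous in $L^\infty$.

\subsection{Entropy and momentum balance}

The entropy production and the entropy fluxes are
\[
\DD=\frac14\int_\Omega\int\mathfrak s\D m\D x,\qquad
\OO=\int_{\Sout}h(f|F)\D\xi,\qquad
\II=\int_{\Sin}h(f_b|F)\D\xi .
\]
All three are non--negative. Lemma \ref{SL} below shows that $\HH(0)<\infty$ and $\II\in L^1_{\rm loc}[0,\infty)$ under \eqref{MH2}. The entropy inequality reads
\begin{equation}\label{M3}
-\int_0^\infty\chi'\,\HH\D t+\int_0^\infty\chi\,(\DD+\OO)\D t\le\chi(0)\HH(0)+\int_0^\infty\chi\,\II\D t
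\end{equation}
for all $\chi\in C^1_c[0,\infty)$, $\chi\ge0$. From the balance of momentum we need only its consequence for the test field $x$:
\begin{equation}\label{M4}
\frac{{\rm d}}{{\rm d}t}\intP(x\cdot v)f=\intP|v|^2f-\int_{\Sout}(x\cdot v)f\D\xi+\int_{\Sin}(x\cdot v)f_b\D\xi .
\end{equation}

\begin{Definition}\label{MD}
(i) A \emph{finite entropy solution} is a weak solution with $\HH\in L^\infty_{\rm loc}[0,\infty)$ that satisfies \eqref{M3} and \eqref{M4}.

(ii) Let $f_n$ be the weak solution with data $f_0,f_b$ for the kernel $B_n=\min\{B,n\}\one_{|z|\le n}$. A \emph{limit solution} is the weak-$*$ limit in $L^\infty$ of a subsequence of $(f_n)$.
\end{Definition}

\begin{Proposition}[Existence]\label{MP}
Assume \eqref{MH1} and \eqref{MH2}.

{\rm (i)} If $B$ is integrable, there is exactly one weak solution, and it is a finite entropy solution.

{\rm (ii)} For general $B$, limit solutions exist and are weak solutions. Along the defining subsequence, $f_n(t,\cdot)\to f(t,\cdot)$ weakly-$*$ for every $t\ge0$.
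\end{Proposition}

This adapts results of \cite{Do,Li} to the boundary condition \eqref{i2}. A proof is included in the Appendix.

\subsection{Main result}

\begin{Theorem}[Exponential convergence to equilibrium]\label{MT}
Let $\Omega\subset\R^d$, $d=2,3$, be a bounded Lipschitz domain, let $B$ satisfy \eqref{MH1}, and let $F$ be given by \eqref{i3}, \eqref{i4}. There are $\lambda>0$ and $C$, depending only on $\Omega$, $B$ and $F$, with the following property.

If the data satisfy \eqref{MH2} and $f$ is a finite entropy solution or a limit solution of \eqref{i1}, \eqref{i2}, then
\begin{equation}\label{M5}
\HH(t)\le3e^{-\lambda t}\HH(0)+3\int_0^te^{-\lambda(t-s)}\II(s)\D s\qquad\mbox{for all }t\ge0 .
\end{equation}
In particular, if $f_b=F$, then $\HH(t)\le3e^{-\lambda t}\HH(0)$ and
\begin{equation}\label{M6}
\intP\jv^2|f(t,\cdot)-F|\D x\D v\le C\big(\HH(0)+\HH(0)^{1/2}\big)e^{-\lambda t/2}.
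\end{equation}
\end{Theorem}

\begin{Remark}
The bound \eqref{M5} also applies to boundary data far from equilibrium. If $\II$ is bounded, the energy of all these solutions eventually stays below a constant independent of $f_0$. If $\II(t)\to0$, they converge to $F$.
\end{Remark}

\begin{Remark}
The decay is not produced by the out--flow alone. For $B=0$, $f_0=0$ and $f_b=F$, the solution vanishes on $\{\tau>t\}$, so $\HH(t)\ge ct^{-d}$ for $t\ge1$. Thus the first condition in \eqref{MH1}, our only lower bound on $B$, is necessary.
\end{Remark}

\begin{Remark}
For integrable kernels the theorem covers every weak solution. For the other kernels, we do not know whether weak solutions are unique, or whether limit solutions satisfy \eqref{M3} and \eqref{M4} without defect. This is why both classes appear in the statement. The proof uses the open boundary and the bound $f\le1$. It does not apply to the torus or to the classical Boltzmann equation.
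\end{Remark}

\section{Stationary states}\label{S}

From now on $c>0$ and $C$ denote constants depending only on $\Omega$, $B$ and $F$. Any further dependence is indicated.

\subsection{Equilibria associated to a rigid motion}\label{S1}

For fixed $x$, the function $\log\Phi$ is a combination of $1$, $v$ and $|v|^2$. Hence $\Phi\Phi_*=\Phi'\Phi'_*$, which means that $q=0$ for $f=F$. By \eqref{i3},
\[
\theta\,v\cdot\nabla_x\log\Phi=v\cdot\nabla_x\uE\cdot v=0 .
\]
So $F$ is constant along characteristics, and it is a stationary solution of \eqref{i1}. Since $\uE$ is bounded in $\Omega$,
\begin{equation}\label{S2}
ce^{-|v|^2/\theta}\le F\le Ce^{-3|v|^2/(8\theta)},\qquad F\le1-c .
\end{equation}
In particular, the bound $f\le1$ yields
\begin{equation}\label{S3}
\log(f/F)\le C\jv^2 .
\end{equation}

We introduce two barriers, independent of $x$:
\[
G_1(v)=Ke^{-|v|^2/(4\theta)},\qquad G_2(v)=2Ke^{-|v|^2/(8\theta)} .
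\]
By \eqref{S2}, we can fix $K$ so large that
\begin{equation}\label{S4}
\log\frac{G_1}F\ge2+\frac{|v|^2}{8\theta}.
\end{equation}
Note that $2F\le G_1\le G_2/2$, and that $G_jG_{j*}=G'_jG'_{j*}$ for $j=1,2$.

\subsection{Splitting of the relative entropy}

Let $\eta(p|s)=p\log(p/s)-p+s$. We recall that
\begin{equation}\label{S5}
(\sqrt p-\sqrt s)^2\le\eta(p|s)\le\frac{(p-s)^2}s,\qquad \eta(p|s)\le(p-s)\log\frac ps .
\end{equation}
Young's inequality gives $y(p-s)\le\eta(p|s)+s(e^y-1-y)$ for $y\in\R$. With $y=\pm\ep w$ we get
\begin{equation}\label{S6}
w|p-s|\le\frac1\ep\,\eta(p|s)+\ep w^2e^{\ep w}s\qquad\mbox{for all }w\ge0,\ \ep>0 .
\end{equation}

The three parts of the relative entropy are
\begin{equation}\label{S7}
a=F\Big(\frac{f-F}{f+F}\Big)^2,\qquad
b=\int_0^f\log\frac sF\ \one_{2F<s<G_2}\D s,\qquad
r=(f-G_1)^+ .
\end{equation}

\begin{Lemma}\label{SL}
For $x\in\overline\Omega$, $v\in\R^d$, $f\in[0,1]$ and $h=h(f|F)$ we have
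\begin{gather}
c\,h\le a+b+\jv^2r\le Ch,\qquad a+b\le C\jv^2G_2, \label{L1}\\
\frac{h}{C(R)}\le|f-F|^2\le C(R)\,a\qquad\mbox{if }|v|\le R, \label{L2}\\
|\partial_fa|\le4,\qquad f|\partial_fa|^2\le16a, \label{L3}\\
0\le\partial_fb\le C\jv^2\one_{f\le G_2},\qquad f\,\partial_fb\le C(a+b), \label{L4}\\
\jv^2\min\{f,G_2\}\one_{f>G_1}\le C(a+b). \label{L5}
\end{gather}
\end{Lemma}

\begin{proof}
We have $h=\eta(f|F)+\eta(1-f|1-F)$. By \eqref{S2} and \eqref{S5}, the second term is at most $C|f-F|^2\le4C\eta(f|F)$. Therefore $\eta(f|F)\le h\le C\eta(f|F)$. Together with $\eta(f|F)\le|f-F|^2/F$ and $a\ge F|f-F|^2/4$, this proves \eqref{L2}. The bounds \eqref{L3} follow from $\partial_fa=4(s-1)/(s+1)^3$, where $s=f/F$.

If $f\le2F$, then $\eta(f|F)\le|f-F|^2/F\le9a$. If $f>2F$, then $F\le9a$ and $b=\eta(\min\{f,G_2\}|F)-(2\log2-1)F$. In both cases
\begin{equation}\label{L6}
\eta(\min\{f,G_2\}|F)\le9a+b .
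\end{equation}
By \eqref{S4},
\begin{equation}\label{L7}
\eta(s|F)\ge s\big(\log(s/F)-1\big)\ge c\jv^2s\qquad\mbox{for }s\ge G_1 .
\end{equation}
These two bounds give \eqref{L5}. The first part of \eqref{L4} follows from \eqref{S3}. The second follows from \eqref{L6}, because $f\log(f/F)\le4\eta(f|F)$ for $f\ge2F$.

It remains to prove \eqref{L1}. For $f\le G_2$ the lower bound is \eqref{L6}. For $f>G_2$ we have $f\le2r$, and so $\eta(f|F)\le f\log(f/F)\le C\jv^2r$ by \eqref{S3}. For the upper bound, use $a\le2(\sqrt f-\sqrt F)^2\le2\eta(f|F)$, $b\le\eta(f|F)$ and \eqref{L7}. Finally, $a\le F$, and $b\le C\jv^2G_2$ by the first part of \eqref{L4}.
\end{proof}

As $r\le f\le G_1+r$, it follows from \eqref{L1} that
\begin{equation}\label{S8}
h(f|F)\le C\jv^2(f+G_2),\qquad \jv^2f\le Ch(f|F)+\jv^2G_1 .
\end{equation}
Thus the relative entropy is finite exactly when the energy is finite, and the same holds for their fluxes.

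\section{Convergence to equilibria}\label{C}

We begin with estimates of the collision integral at a fixed point $(t,x)$. In the next two lemmas, $f:\R^d\to[0,1]$ has finite energy and $D=\int\mathfrak s\D m<\infty$.

By \eqref{MH1}, $A*G\le C\jv$ whenever $G$ is a fixed Gaussian times a power of $\jv$. Since $A$ is even and $f\le G_1+r$, we obtain
\begin{equation}\label{C1}
A*f\le C\jv+A*r,\qquad \int_{\R^d}\jv^2G_2\,(A*r)\D v\le C\int_{\R^d}\jv\,r\D v .
\end{equation}
Moreover, \eqref{S5}, \eqref{S6} and $\Pi^-\le ff_*$ imply
\begin{equation}\label{C2}
w|q|\le\frac1\ep\,\mathfrak s+\ep w^2e^{\ep w}ff_*\qquad\mbox{for all }w\ge0,\ \ep>0 .
\end{equation}

The first lemma deals with slow particles, which transport does not remove.

\begin{Lemma}\label{CL1}
We have
\[
\int_{\R^d}\jv\,a\D v\le C\int_{\R^d}\frac{|v|^2}{\jv}\,a\D v+CD .
\]
\end{Lemma}

\begin{proof}
As $B$ is not a.e.\ zero, there are $\delta\in(0,1)$ and $R_0\ge1$ such that
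\begin{equation}\label{C3}
\widetilde B=\min\{B,1\}\,\one_{\{|v-v_*|\le R_0,\ |v-v'|\ge2\delta,\ |v-v'_*|\ge2\delta\}}
\quad\mbox{satisfies}\quad
\nu:=\iint\widetilde B\D\sigma\D v_*>0 .
\end{equation}
The kernel $\widetilde B$ again depends only on $|z|$ and $\sigma\cdot z/|z|$. It therefore has the collision symmetries, and $\nu$ is a finite constant. Suppose that $|v|<\delta$ and $\widetilde B>0$. Since $|v-v_*|^2=|v-v'|^2+|v-v'_*|^2$, the velocities $v_*,v',v'_*$ all lie in the shell $S=\{\delta\le|\cdot|\le R_0+1\}$.

Regard $q$ as a function of $(f,f_*,f',f'_*)\in[0,1]^4$. It is affine in each variable, with slope of modulus at most one, and it vanishes at $(F,F_*,F',F'_*)$. When the last three variables take their equilibrium values, the slope in the first has modulus at least $F'F'_*(1-F_*)\ge c$. With $g=f-F$ we conclude that
\[
c|g|\le|q|+|g_*|+|g'|+|g'_*| .
\]
Also $q^2\le\mathfrak s$, because $\Pi^\pm\in[0,1]$. We square, multiply by $\widetilde B\one_{|v|<\delta}$, integrate, and use the symmetries:
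\[
c^2\nu\int_{|v|<\delta}g^2\D v\le4D+12\nu\int_Sg^2\D v .
\]
By \eqref{L1} and \eqref{L2}, $a$ and $g^2$ are comparable for $|v|\le R_0+1$. This bounds the integral of $\jv a$ over $\{|v|<\delta\}$. On the complement, $\jv\le C|v|^2/\jv$.
\end{proof}

The second lemma estimates the momentum exchanged between the states lying below and above $G_1$. Its right--hand side contains no product of two moments of $f$. This is what allows for an unbounded density.

\begin{Lemma}\label{CL2}
For every $\ep\in(0,1]$,
\[
\Big|\int_{\R^d}v\,\one_{f\le G_1}Q(f)\D v\Big|
\le\frac D\ep+C\ep\int_{\R^d}\jv(b+r)\D v+C(\ep)\int_{\R^d}a\D v .
\]
\end{Lemma}

\begin{proof}
The integral equals $\int v\one_{f\le G_1}q\D m$. We divide the collisions into three sets, each invariant under the collision symmetries:
\begin{itemize}
\item $\mathcal C_0$, where $f\le G_1$ at all four velocities;
\item $\mathcal C_1$, where $f\le G_2$ at all four velocities and $f>G_1$ at one of them at least;
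\item $\mathcal C_2$, where $f>G_2$ at one of the four velocities at least.
\end{itemize}

On $\mathcal C_0$ we have $|q|\le G_1G_{1*}$. The integral converges absolutely, and conservation of momentum gives
\[
\int_{\mathcal C_0}vq\D m=\frac14\int_{\mathcal C_0}(v+v_*-v'-v'_*)\,q\D m=0 .
\]

To treat $\mathcal C_1$, put $p=\min\{f,G_2\}\one_{f>G_1}$ and
\[
\Theta=p\,G_{2*}+p_*G_2+p'G'_{2*}+p'_*G'_2 .
\]
We claim that $ff_*\le\Theta$ on $\mathcal C_1$. This is clear if $f>G_1$ or $f_*>G_{1*}$. Otherwise $ff_*\le G_1G_{1*}=G'_1G'_{1*}$, and either $G'_1\le p'$ or $G'_{1*}\le p'_*$, which proves the claim. By symmetry $f'f'_*\le\Theta$ as well, so $|q|\le\Theta$. The quantity $(|v|^2+|v_*|^2)^{1/2}$ is invariant and lies between $|v|$ and $\jv\langle v_*\rangle$. Using \eqref{L5}, we get
\[
\int_{\mathcal C_1}|v||q|\D m\le4\int\jv\langle v_*\rangle\,p\,G_{2*}\D m
\le C\int_{\R^d}\jv^2p\D v\le C\int_{\R^d}(a+b)\D v .
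\]
Now $b\le\ep\jv b$ for $\jv\ge1/\ep$, while $b\le C(\ep)a$ for $\jv\le1/\ep$ by \eqref{L1} and \eqref{L2}. So this contribution has the required form.

On $\mathcal C_2\cap\{f\le G_1\}$ we apply \eqref{C2} with $w=|v|$. Since $|v|^2e^{|v|}G_1\le CG_2$ and $f_*\le r_*+G_{2*}$,
\[
\int_{\mathcal C_2}|v|\one_{f\le G_1}|q|\D m\le\frac D\ep+C\ep\int G_2\,r_*\D m+C\ep\int_{\mathcal C_2}G_2G_{2*}\D m .
\]
The first integral on the right is at most $C\int\jv r\D v$ by \eqref{C1}. In the second, $G_2G_{2*}$ is invariant, so we may move to $v$ the velocity at which $f>G_2$. At that velocity $G_2\le2r$. Hence
\[
\int_{\mathcal C_2}G_2G_{2*}\D m\le4\int\one_{f>G_2}G_2G_{2*}\D m\le C\int_{\R^d}\jv\,r\D v .
\]
Adding the three contributions completes the proof.
\end{proof}

\subsection{Control of the relative entropy by its dissipation}

Let $f$ be a finite entropy solution. By \eqref{M3}, the function
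\[
\NN=\DD+\OO+\II
\]
belongs to $L^1_{\rm loc}[0,\infty)$. We set
\[
X_a=\intP\jv\,a,\qquad X_b=\intP\jv\,b,\qquad X_r=\intP\jv^2r .
\]
By \eqref{L1}, these functions of time are locally bounded and $\HH\le C(X_a+X_b+X_r)$.

\begin{Proposition}\label{CP}
There are a constant $C_1\ge1$, depending only on $\Omega$, $B$ and $F$, and a locally absolutely continuous function $J$ on $[0,\infty)$ such that
\begin{equation}\label{C4}
|J(t)|\le C_1\HH(t)\ \mbox{ for all }t,\qquad \HH(t)\le J'(t)+C_1\NN(t)\ \mbox{ for a.a.\ }t .
\end{equation}
\end{Proposition}

\begin{proof}
With $\kappa>0$ to be fixed below, let $\zeta=x\cdot v/\jv$ and
\[
J_a=\intP\zeta\,a,\qquad J_b=\intP e^{\kappa\zeta}\,b,\qquad J_r=\intP(x\cdot v)\,r .
\]
The function $\zeta$ is bounded, and $v\cdot\nabla_x\zeta=|v|^2/\jv$. By \eqref{L1}, each of the three integrands is bounded in modulus by $Ch(f|F)$. Thus the three functionals are bounded by $C\HH$, and their boundary fluxes by $C(\OO+\II)$.

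We shall apply \eqref{M2} to $\beta=a$, $\beta=b$ and $\beta=\min\{f,G_1\}$, with weights that are not compactly supported in $v$. This is justified by a cut--off and dominated convergence. Indeed, all three functions are bounded by $C\jv^2G_2$. The collision term for $a$ is absolutely integrable by \eqref{C5} below. For the other two, we use \eqref{L4} and the bound
\[
\jv^2\one_{f\le G_2}|q|\le C\mathfrak s+CG_2^{1/2}f_*,
\]
which is \eqref{C2} with $w=\jv^2$ and $\ep=1/(32\theta)$. Its right--hand side is integrable, locally in time.

\medskip
\noindent{\bf Step 1: the lowest part.}
Let $\ep\in(0,1]$. We use \eqref{C2} with $w=|\partial_fa|$, then \eqref{L3}, \eqref{C1} and $a\le G_2$:
\begin{equation}\label{C5}
\int_\Omega\int|\partial_fa||q|\D m\D x\le\frac4\ep\DD+C\ep\intP a\,(A*f)\le\frac4\ep\DD+C\ep(X_a+X_r).
\end{equation}
Hence \eqref{M2} gives
\[
J_a'\ge\intP\frac{|v|^2}{\jv}\,a-C\ep(X_a+X_r)-\frac C\ep\NN .
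\]
By Lemma \ref{CL1}, the first term is at least $cX_a-C\DD$. So, for all sufficiently small $\ep$,
\begin{equation}\label{C6}
J_a'\ge cX_a-C\ep X_r-C(\ep)\NN .
\end{equation}

\medskip
\noindent{\bf Step 2: the middle part.}
Since $\partial_fb\ge0$, we may discard the gain term. From $Q(f)\ge-f\,(A*f)$, \eqref{C1} and \eqref{L4} we get
\[
\partial_fb\ Q(f)\ge-C_0\jv(a+b)-C\jv^2G_2\,(A*r),
\]
where $C_0$ does not depend on $\kappa$. We fix $\kappa=2C_0+2$. Then \eqref{M2} and \eqref{C1} yield
\[
J_b'\ge\intP e^{\kappa\zeta}\Big(\kappa\frac{|v|^2}{\jv}-C_0\jv\Big)b-C(X_a+X_r+\NN).
\]
For $|v|\ge1$ the bracket is at least $\jv$. For $|v|<1$ we have $b\le Ca$ by \eqref{L1} and \eqref{L2}. Consequently,
\begin{equation}\label{C7}
J_b'\ge cX_b-C(X_a+X_r+\NN).
\end{equation}

\medskip
\noindent{\bf Step 3: the highest part.}
We subtract from \eqref{M4} the identity \eqref{M2} with $\psi=x\cdot v$ and $\beta=\min\{f,G_1\}=f-r$. This shows that $J_r$ is locally absolutely continuous and
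\[
J_r'\ge\intP|v|^2r-\int_\Omega x\cdot\Big(\int_{\R^d}v\,\one_{f\le G_1}Q(f)\D v\Big)\D x-C(\OO+\II).
\]
As $r\le Ca$ for $|v|<1$, the first term is at least $\frac12X_r-CX_a$. We estimate the second by Lemma \ref{CL2}. For all sufficiently small $\ep$ we obtain
\begin{equation}\label{C8}
J_r'\ge cX_r-C\ep X_b-C(\ep)(X_a+\NN).
\end{equation}

\medskip
\noindent{\bf Step 4: combination.}
We may take the same $c$ and $C$ in \eqref{C6}--\eqref{C8}. Let $\alpha_1=c/(2C)$, and fix $\ep$ in \eqref{C8} with $C\ep\le\alpha_1c/2$. Then, for some positive constants $c_2$ and $C_2$,
\[
(J_r+\alpha_1J_b)'\ge c_2(X_b+X_r)-C_2(X_a+\NN).
\]
Next let $\alpha_2=(C_2+c_2)/c$, and fix $\ep$ in \eqref{C6} with $\alpha_2C\ep\le c_2/2$. We arrive at
\[
(J_r+\alpha_1J_b+\alpha_2J_a)'\ge\frac{c_2}2(X_a+X_b+X_r)-C_3\NN .
\]
Since $\HH\le C(X_a+X_b+X_r)$, a suitable multiple of $J_r+\alpha_1J_b+\alpha_2J_a$ satisfies \eqref{C4}.
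\end{proof}

\subsection{Uniform exponential convergence}

We now prove Theorem \ref{MT}. Let first $f$ be a finite entropy solution. Put
\[
\ep=\frac1{2C_1},\qquad \lambda=\frac{2\ep}3,\qquad \mathcal L=\HH-\ep J .
\]
Then $\frac12\HH\le\mathcal L\le\frac32\HH$ and $\lambda\mathcal L\le\ep\HH$. We multiply the second inequality in \eqref{C4} by $\ep\chi$, integrate in time, and add the result to \eqref{M3}. The terms $\DD$ and $\OO$ keep a good sign, and we obtain
\[
\int_0^\infty(\lambda\chi-\chi')\,\mathcal L\D t\le\chi(0)\mathcal L(0)+\frac32\int_0^\infty\chi\,\II\D t .
\]
Letting $\chi(s)$ approach $e^{\lambda s}\one_{[0,t]}(s)$ gives
\[
e^{\lambda t}\mathcal L(t)\le\mathcal L(0)+\frac32\int_0^te^{\lambda s}\II(s)\D s
\]
at every Lebesgue point $t$ of $\mathcal L$. This implies \eqref{M5} for a.a.\ $t$. The function $h(\cdot|F)$ is convex and non--negative, and $f$ is weakly continuous in time. Hence $\HH$ is lower semicontinuous, and \eqref{M5} holds for all $t$.

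Now let $f$ be a limit solution. The constants above depend on the kernel only through $\overline B$, $\|A_1\|_{L^1}$ and the kernel $\widetilde B$ in \eqref{C3}. These can be taken the same for $B$ and for all $B_n$ with $n\ge R_0$. By Proposition \ref{MP}(i), the functions $f_n$ therefore satisfy \eqref{M5} with one and the same $\lambda$. Proposition \ref{MP}(ii) and weak lower semicontinuity transfer \eqref{M5} to $f$.

Finally, we apply \eqref{S6} with $p=f$, $s=F$ and $w=\jv^2$. For $\ep\le1/(4\theta)$, \eqref{S2} gives
\[
\intP\jv^2|f-F|\le\frac\HH\ep+C\ep .
\]
The choice $\ep=\min\{1/(4\theta),\HH^{1/2}\}$ bounds the left--hand side by $C(\HH+\HH^{1/2})$. This yields \eqref{M6} and completes the proof of Theorem \ref{MT}.

\section{Appendix}

We prove Proposition \ref{MP}, following the methods of \cite{Do}, \cite{DL} and \cite{Li}.

\subsection{Integrable kernels}

Let $\Lambda=\|A\|_{L^1}$ and $\bar f=\min\{\max\{f,0\},1\}$. The map $f\mapsto Q(\bar f)$ is Lipschitz in $L^\infty$ with constant $4\Lambda$. So \eqref{M1}, with $Q(\bar f)$ in place of $Q(f)$, has a unique bounded solution, which is the limit of the Picard iterates starting from zero. Since $-\Lambda\bar f\le Q(\bar f)\le\Lambda(1-\bar f)$, this solution stays in $[0,1]$ along the characteristics. It is thus the unique weak solution.

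By the collision symmetries, any $f$ with values in $[0,1]$ satisfies
\[
\int\jv^2(\Pi^++\Pi^-)\D m\le3\Lambda\int_{\R^d}\jv^2f\D v .
\]
With \eqref{MH2}, this bounds the energy of the iterates, and hence of $f$, on bounded time intervals. Thus $\jv^2\Pi^\pm$ is integrable, and $\int Q(f)(1,v,|v|^2)\D v=0$ for a.a.\ $(t,x)$. Using \eqref{M2} with $\beta=f$ and truncations of $\jv^2$, we see that the outgoing energy flux is locally integrable in time. We may then take $\beta=f$ with $\psi=x\cdot v$, which gives \eqref{M4}. We may also take $\psi=\log\Phi$, for which both volume terms on the right of \eqref{M2} vanish.

To obtain \eqref{M3}, we write
\begin{equation}\label{A1}
h(f|F)=\beta_\infty(f)-f\log\Phi+\log(1+\Phi),\qquad \beta_\infty(f)=f\log f+(1-f)\log(1-f).
\end{equation}
Let $\phi_k(f)$ be the truncation of $\log\frac f{1-f}$ to $[-k,k]$, and let $\beta_k(f)=\int_0^f\phi_k(s)\D s$. Then $\beta_k\to\beta_\infty$ and
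\[
|\beta_k(f)|\le Cf(1+|\log f|)\le C\big(\jv^2f+e^{-|v|^2/2}\big).
\]
In \eqref{M2} with $\beta=\beta_k$ and $\psi=1$, the collision term is $-\frac14\int_\Omega\int q\,\Delta_k\D m\D x$, where
\[
\Delta_k=\phi_k(f')+\phi_k(f'_*)-\phi_k(f)-\phi_k(f_*).
\]
We have $q\Delta_k\to\mathfrak s$ pointwise, including the cases where $\Pi^+$ or $\Pi^-$ vanishes. From $\log f\le\phi_k(f)\le-\log(1-f)$ we get
\[
q\Delta_k\ge\Pi^+\log\Pi^++\Pi^-\log\Pi^- .
\]
The right--hand side is integrable, because $|\Pi^-\log\Pi^-|\le ff_*(2+|\log f|+|\log f_*|)$, and symmetrically for $\Pi^+$. We let $k\to\infty$, using Fatou's lemma in the collision term and dominated convergence in the others. The last term in \eqref{A1} is constant along characteristics. We conclude that
\begin{equation}\label{A2}
\HH(t_2)+\int_{t_1}^{t_2}(\DD+\OO)\D t\le\HH(t_1)+\int_{t_1}^{t_2}\II\D t\qquad\mbox{for }0\le t_1\le t_2 .
\end{equation}
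This implies \eqref{M3} and proves part (i).

\subsection{General kernels}

Fix $T$ and $R$. By \eqref{A2} and \eqref{S8}, the energies of $f_n$ on $[0,T]$ and the integrals $\int_0^T\DD_n\D t$ are bounded uniformly in $n$. Let $f_n\to f$ weakly-$*$ along a subsequence; such subsequences exist since $0\le f_n\le1$.

On bounded sets, $|B_nq_n|\le B\in L^1_{\rm loc}$. Next, \eqref{C2} with $w=1$ and $\ep=k$, together with $\int_{|v|<R}A(v-v_*)\D v\le C(R)\langle v_*\rangle$, gives
\[
\int_0^T\!\!\int_\Omega\int_{|v|<R,\ |v_*|>L}B_n|q_n|\D\sigma\D v_*\D v\D x\D t\le\frac{C'}k+\frac{C'ke^k}L ,
\]
with $C'$ independent of $n$, $k$ and $L$. By the Dunford--Pettis theorem, $B_nq_n$ is relatively weakly compact in $L^1$ on $\{t<T,\ |v|<R\}$. The same is then true of the collision terms $Q_n(f_n)$.

We use the velocity averaging lemma \cite{GLPS,DL} in the following form. If $f_n$ and $(\partial_t+v\cdot\nabla_x)f_n$ are relatively weakly compact in $L^1_{\rm loc}$, then $\int f_n\varphi\D v$ is relatively compact in $L^1_{\rm loc}$ for each $\varphi\in C_c(\R^d)$. Taking a countable dense set of $\varphi$ and a diagonal subsequence, we may assume that
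\[
f_n(t,x,\cdot)\to f(t,x,\cdot)\quad\mbox{weakly-$*$ in }L^\infty(\R^d)\ \mbox{ for a.a.\ }(t,x).
\]

Fix such a point $(t,x)$. We claim that $q_n\to q$ weakly-$*$ as functions of $(v,v_*,\sigma)$. The quartic terms in $q$ cancel:
\[
q=f'f'_*(1-f-f_*)-ff_*(1-f'-f'_*).
\]
By the symmetries, it is enough to consider $f_nf_{n*}$ and $f_nf_{n*}f'_n$. The first is a tensor product, so it converges weakly-$*$ to $ff_*$. We test the second with $W(v,v_*)\varphi(\sigma)$, where $W\in C_c$ and $\varphi$ is smooth. Writing $V=(v+v_*)/2$ and $\varrho=|v-v_*|/2$, we have
\[
\int_{S^{d-1}}\varphi(\sigma)f'_n\D\sigma=\int_{S^{d-1}}\varphi(\sigma)f_n(V+\varrho\sigma)\D\sigma .
\]
For fixed $\varrho>0$, this is the convolution of $f_n$ with a compactly supported measure whose Fourier transform tends to zero at infinity. It therefore converges strongly in $L^2_{\rm loc}({\rm d}V)$. By dominated convergence, it converges strongly in $L^2_{\rm loc}({\rm d}v\D v_*)$. Multiplying by the weakly convergent factor $Wf_nf_{n*}$ proves the claim.

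Since $B_n\to B$ in $L^1_{\rm loc}$, the weak $L^1$ limit of $B_nq_n$ is $Bq$. In particular, $q$ has the integrability required of a weak solution, and $Q_n(f_n)\to Q(f)$ weakly in $L^1$ on $\{t<T,\ |v|<R\}$. The limit is identified uniquely, so this holds without passing to the diagonal subsequence. For each $t\le T$, the integral in \eqref{M1} is a bounded linear operator from this $L^1$ space to $L^1(\Omega\times\{|v|<R\})$. Hence $f_n(t,\cdot)$ converges weakly-$*$ for every $t$. The limit is a representative of $f$ that satisfies \eqref{M1}, which proves part (ii).

\end{document}
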